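\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\sE}{\mathscr E}
\newcommand{\sD}{\mathscr D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tK}{\mathsf K}
\newcommand{\tL}{\mathsf L}
\newcommand{\tM}{\mathsf M}
\newcommand{\tV}{\mathsf V}
\newcommand{\co}{\mathsf c}
\newcommand{\sn}{\mathsf s}
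\newcommand{\bt}{\mathbf t}
\newcommand{\bn}{\mathbf n}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Zero inertia limit for large data]{The zero inertia limit of the Ericksen--Leslie model: large data and the sharp range of Leslie coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We justify the passage from the hyperbolic to the parabolic Ericksen--Leslie system on $\T^3$ for ill-prepared data of arbitrary size, on every compact subinterval of the lifespan of the parabolic solution. The three Frank constants are arbitrary positive numbers, and Parodi's relation is not assumed. Convergence holds in the space of the data, $H^s\times H^{s+1}$ with $s>3/2$. Two derivatives lower, the error is of first order in the inertia constant, which is optimal. The convergence is uniform for all time whenever the parabolic solution tends to a uniform state. The Leslie coefficients are subject to explicit inequalities, which we prove to be necessary and sufficient for the uniform energy estimate.

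\medskip
\noindent\textsc{Keywords.} Ericksen--Leslie model; Zero inertia limit; Large data; Oseen--Frank energy; Initial layer
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main theorems}

In the continuum theory of Ericksen \cite{E61} and Leslie \cite{L68}, a nematic liquid crystal is described by a velocity $u$ and a unit director $d$. On a torus $\T^3=\R^3/\mathbb L$, where $\mathbb L$ is any lattice, the incompressible model reads
\begin{equation}\label{EL}
\left\{
\begin{aligned}
&\partial_tu+u\cdot\nabla u-\tfrac12\mu_4\Delta u+\nabla p=\dv(\Sigma+\sigma),&&\dv u=0,\\
&\eps D_u^2d=h+\Gamma d+\lambda_1N+\lambda_2Ad,&&|d|=1 .
\end{aligned}\right.
\end{equation}
Here $\eps\ge0$ is the inertia constant, $D_u=\partial_t+u\cdot\nabla$, and $p,\Gamma$ are the multipliers of the two constraints. We write $(\nabla u)_{ij}=\partial_ju_i$ and $(\dv\sigma)_i=\partial_j\sigma_{ij}$. The symmetric and skew parts of $\nabla u$ are $A$ and $B$, and $N=D_ud-Bd$. The Leslie stress is
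\[
\sigma=\mu_1(d\cdot Ad)\,d\otimes d+\mu_2N\otimes d+\mu_3d\otimes N+\mu_5Ad\otimes d+\mu_6d\otimes Ad .
\]
The molecular field $h=\dv W_{\nabla d}-W_d$ and the Ericksen stress $\Sigma=-(\nabla d)^\top W_{\nabla d}$ come from the Oseen--Frank density. As in \cite{HKL}, we put $K_0=\min\{K_1,K_2,K_3\}$ and take it in the form
\begin{equation}\label{W}
2W=K_0|\nabla d|^2+(K_1-K_0)(\dv d)^2+(K_2-K_0)(d\cdot\curl d)^2+(K_3-K_0)|d\times\curl d|^2 .
\end{equation}
On unit vector fields this differs from the usual density by a null Lagrangian, which affects only the pressure. Our standing assumptions are
\begin{equation}\label{standing}
K_1,K_2,K_3>0,\qquad \lambda_1=\mu_2-\mu_3<0,\qquad \lambda_2=\mu_5-\mu_6,
\end{equation}
and we set $\gamma=-\lambda_1$. The system is called hyperbolic if $\eps>0$ and parabolic if $\eps=0$.

Jiang and Luo \cite{JL} studied the limit $\eps\to0$ for $K_1=K_2=K_3=1$ (their $Bd$ is our $B^\top d$), under the conditions
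\begin{equation}\label{JLcond}
\mu_2+\mu_3=-\lambda_2,\qquad \mu_4>0,\qquad \mu_1\ge0,\qquad \mu_5+\mu_6+\lambda_2^2/\lambda_1\ge0 .
\end{equation}
The first of these is Parodi's relation. Their theorem requires the initial values of $u$, $\nabla d$ and $D_ud$ to be small in $H^{2S}$, where $2S\ge n+2$ and $S$, $n\ge2$ are integers. Globally in time and up to an initial layer, it gives an error $O(\eps)$ for $(u,d)$ in $H^n\times H^{n+1}$ and $O(\sqrt\eps)$ for $D_ud$ in $H^n$. We remove the smallness and determine the exact range of coefficients for which the uniform estimate holds.

\subsection{Angular velocity and initial layer}
Let $\omega=d\times D_ud$. The cross product of $d$ with the director equation is
\begin{equation}\label{omega}
\eps D_u\omega+\gamma\omega=\Phi(u,d):=d\times(h+\gamma Bd+\lambda_2Ad).
\end{equation}
We fix a real number $s>3/2$ and prescribe $(u,\omega,d)|_{t=0}=(u^{in},\omega^{in}_\eps,d^{in})$, where
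\begin{equation}\label{data}
u^{in},\omega^{in}_\eps\in H^s,\quad d^{in}\in H^{s+1},\qquad \dv u^{in}=0,\quad |d^{in}|=1,\quad \omega^{in}_\eps\cdot d^{in}=0 .
\end{equation}
The solution is denoted by $(u^\eps,\omega^\eps,d^\eps)$. For $\eps=0$ only $u^{in}$ and $d^{in}$ can be prescribed, since $\omega^0=\gamma^{-1}\Phi(u^0,d^0)$. The mismatch is carried by the initial layer
\begin{equation}\label{layer}
\omega_I^\eps(t)=e^{-\gamma t/\eps}\big(\omega^\eps(0)-\omega^0(0)\big).
\end{equation}
The data are \emph{well-prepared} if this layer vanishes.

\subsection{Main results}
We give $\T^3$ total measure one. We write $\|\cdot\|_r$ for the $H^r$ norm, and $\|\cdot\|$, $\la\cdot,\cdot\ra$ for the norm and inner product of $L^2$. Constants may depend on $s$, the lattice and the material constants. A \emph{solution} on $[0,T]$ is required to satisfy
\[
u,\ \sqrt\eps\,\omega\in C([0,T];H^s),\qquad d\in C([0,T];H^{s+1}),\qquad \nabla u,\ \omega\in L^2(0,T;H^s).
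\]
Its energy and dissipation are
\[
\sE_\eps=\|u\|_s^2+\eps\|\omega\|_s^2+\|\nabla d\|_s^2,\qquad \sD_\eps=\|\nabla u\|_s^2+\|\omega\|_s^2 .
\]
Put
\begin{align*}
\nu_1&=2\mu_4+\mu_5+\mu_6-(\mu_2+\mu_3)\lambda_2/\lambda_1,& \eta_b&=\tfrac12(\mu_3+\mu_4+\mu_6),\\
\nu_2&=2\mu_4+\mu_1+\mu_5+\mu_6,& \eta_c&=\tfrac12(\mu_4+\mu_5-\mu_2).
\end{align*}
Our conditions on the Leslie coefficients are
\begin{gather}
\mu_4>0,\qquad \nu_1>0,\qquad \nu_2>0,\label{H1}\\
\eta_b>0,\qquad\eta_c>0,\qquad \mu_1+(\sqrt{\eta_b}+\sqrt{\eta_c})^2>0 .\label{H2}
\end{gather}
They say that every plane shear has positive viscosity, both when the director rotates free of torque and when it is held fixed. Under Parodi's relation, \eqref{H2} follows from \eqref{H1}; see Lemma \ref{L-symbol}.

\begin{theorem}\label{T1}
Assume \eqref{H1}--\eqref{H2}. Let $s>3/2$, let the data satisfy \eqref{data}, and suppose that $\sqrt\eps\,\omega^{in}_\eps$ converges in $H^s$ as $\eps\to0$ (as it does if $\omega^{in}_\eps$ is independent of $\eps$). Then the parabolic system has a unique maximal solution, defined on an interval $[0,T^*)$. For every $T<T^*$ there are $\eps_0,C>0$ such that, for $0<\eps\le\eps_0$, the hyperbolic system has a unique solution on $[0,T]$, and $\sup_{[0,T]}\sE_\eps+\int_0^T\sD_\eps\le C$. As $\eps\to0$,
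\begin{equation}\label{conv}
\sup_{[0,T]}\big(\|u^\eps-u^0\|_s+\|d^\eps-d^0\|_{s+1}\big)+\|u^\eps-u^0\|_{L^2(0,T;H^{s+1})}\longrightarrow0 .
\end{equation}
Moreover, with $\zeta^\eps=\omega^\eps-\omega^0-\omega_I^\eps$,
\begin{equation}\label{rate}
\begin{aligned}
&\sup_{[0,T]}\big(\|u^\eps-u^0\|_{s-2}+\|d^\eps-d^0\|_{s-1}+\sqrt\eps\,\|\zeta^\eps\|_{s-2}+\|\zeta^\eps\|_{s-3}\big)\\
&\qquad+\big\|\big(\nabla(u^\eps-u^0),\zeta^\eps\big)\big\|_{L^2(0,T;H^{s-2})}\le C\eps\big(1+\|\omega^{in}_\eps\|_{s-1}\big).
\end{aligned}
\end{equation}
\end{theorem}

For the large-time behavior we take the conserved mean velocity to be zero, which can always be arranged by a Galilean transformation.

\begin{theorem}\label{T2}
Assume \eqref{H1}--\eqref{H2} and let $s>3/2$. There are $\delta,c,C>0$ such that the following holds for all data \eqref{data} with $\int u^{in}=0$.

\textup{(i)} If $0\le\eps\le1$ and $\sE_\eps(0)\le\delta$, then the solution is global and
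\begin{equation}\label{decay}
\sE_\eps(t)+\int_t^\infty\sD_\eps\le Ce^{-ct}\sE_\eps(0),\qquad t\ge0 .
\end{equation}

\textup{(ii)} In Theorem \ref{T1}, suppose that $\sE_0(t_*)<\delta$ at some time $t_*<T^*$. Then $T^*=\infty$, and all conclusions of Theorem \ref{T1} hold on $[0,\infty)$, with constants depending on the data.
\end{theorem}

Part (ii) covers every global parabolic solution that tends to a uniform state in $H^s\times H^{s+1}$, however large it is initially. The last theorem is a converse of part (i).

\begin{theorem}\label{T3}
Assume only \eqref{standing}. Suppose that there are $C,\eps_0>0$ with the following property: for each $\eps\in(0,\eps_0]$, all smooth data \eqref{data} with $\int u^{in}=0$ and sufficiently small $\sE_\eps(0)$ admit a solution on $[0,1]$ with
\begin{equation}\label{unif}
\sup_{[0,1]}\sE_\eps+\int_0^1\sD_\eps\le C\sE_\eps(0).
\end{equation}
Then \eqref{H1} and \eqref{H2} hold.
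\end{theorem}

\begin{remark}
Conditions \eqref{JLcond} imply \eqref{H1}--\eqref{H2}. Hence Theorem \ref{T2}, with $s=n+2$ and $t_*=0$, recovers the orders of convergence of \cite{JL}. Even in that setting, \eqref{conv} and the $O(\eps)$ bounds for $\zeta^\eps$ go beyond the theorem stated there. Our conditions also allow $\frac32\mu_4+\mu_1+\mu_5+\mu_6<0$ together with Parodi's relation. The density of viscous dissipation is then indefinite \cite[Proposition 2.2]{WZZ}.
\end{remark}

\begin{remark}
Neither the order $\eps$ nor the loss of two derivatives in \eqref{rate} can be improved, even for small well-prepared data (Section \ref{S-twist}). The hypothesis of Theorem \ref{T2}(ii) cannot be dropped: convergence may fail to be uniform in time although the parabolic solution is stationary (Section \ref{S-helix}). We do not treat the case $\lambda_1=0$, nor uniformity in time near nonconstant stable equilibria.
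\end{remark}

\subsection{Ideas and novelties}
The method of \cite{JL} bounds the remainder of a Hilbert expansion. We instead prove a single linear estimate, uniform in $\eps\in[0,1]$, and apply it both to solutions and to their differences. In the variables $(u,\omega,d)$ the multiplier $\Gamma$ disappears and all coefficients are polynomials in $d$.

The main point is the coupling between $\nabla u$ and $\omega$. For a constant director, each Fourier mode splits into two polarizations. In each, the dissipation has the form $\eta v^2+(a+b)v\varphi+\gamma\varphi^2$, where $v$ is the shear rate and $\varphi$ the rotation rate. This form need not be positive. Multiplying the kinetic energy of that polarization by $\theta>0$ changes it to
\begin{equation}\label{form}
\theta\eta v^2+(\theta a+b)v\varphi+\gamma\varphi^2,
\end{equation}
which is positive definite for some $\theta$ exactly when $\eta>0$ and $\gamma\eta>ab$. These inequalities are \eqref{H1}--\eqref{H2}. We patch the weights together by a partition of unity on the sphere, as in the classical proof of G{\aa}rding's inequality.

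The layer \eqref{layer} has size $\eps$ in $L^1_t$, so no corrector for $u$ or $d$ is needed. To avoid a loss of derivatives in \eqref{conv}, we work with slowly growing Fourier weights. This is a version of the frequency envelopes of Tao \cite{Tao}; see also \cite{KT}. It lets us restart the local argument until any time $T<T^*$ is reached.

\subsection{Historical remarks}
For the parabolic system with equal Frank constants, Wang, Zhang and Zhang \cite{WZZ} proved local well-posedness, and global well-posedness for small data, under Parodi's relation and a dissipativity condition. They used cross products to obtain an energy law that does not rely on $|d|=1$, and our formulation is an inertial analogue of that device. Wu, Xu and Liu \cite{WXL} found unstable plane waves for certain coefficients violating Parodi's relation. Hieber and Pr\"uss \cite{HP} proved parabolic well-posedness without this relation by maximal regularity, and Hieber, Li and Wilke \cite{HLW} extended the local theory to unequal Frank constants.

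For fixed $\eps>0$ and equal Frank constants, Jiang and Luo \cite{JL1} constructed classical solutions with integer $s>5/2$ in dimension three. Models without rotational damping were studied near equilibrium in \cite{CW,HJLZ,HJZ}. For unequal Frank constants, singularities can form in Poiseuille flow \cite{CHL}. The zero inertia limit was treated with a prescribed velocity in \cite{JLT}, and without flow but with an initial layer in \cite{JLTZ}. The closest earlier result known to us is the small data theorem of \cite{JL}.

Section \ref{S2} reformulates the system and proves the coercivity of the weighted dissipation. Section \ref{S3} contains the uniform linear estimate. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}. The calculus inequalities are collected in Appendix \ref{App}.

\section{Basic structures and constraints}\label{S2}

For $d\in\R^3$ define the linear maps
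\begin{align*}
\tV(d)\nabla u&=\mu_4A+\mu_1(d\cdot Ad)d\otimes d+(\mu_5Ad-\mu_2Bd)\otimes d+d\otimes(\mu_6Ad-\mu_3Bd),\\
\tM(d)\omega&=\mu_2(\omega\times d)\otimes d+\mu_3d\otimes(\omega\times d),\\
\tL(d)\nabla u&=-d\times(\gamma Bd+\lambda_2Ad).
\end{align*}
Write \eqref{W} as $2W=\tK(d)\nabla d:\nabla d$, where $\tK(d)$ is symmetric and $\tK(d)\ge K_0$. All four maps are polynomial in $d$. Let $\PP$ be the Leray projection. For $U=(v,\zeta,\psi)$ set
\[
\cL_\eps[u,d]U=\begin{pmatrix}
\partial_tv-\PP\dv\big(\tV(d)\nabla v+\tM(d)\zeta\big)\\
\eps D_u\zeta+\gamma\zeta+\tL(d)\nabla v-d\times\dv(\tK(d)\nabla\psi)\\
D_u\psi-\zeta\times d
\end{pmatrix}.
\]
We shall study the system
\begin{equation}\label{sys}
\cL_\eps[u,d](u,\omega,d)=\cN(u,d):=\big(\PP\dv(\Sigma-u\otimes u),\ -d\times W_d,\ 0\big),\qquad \dv u=0 .
\end{equation}

\begin{lemma}\label{L-constraint}
For data \eqref{data}, system \eqref{sys} is equivalent to \eqref{EL} with $\omega=d\times D_ud$.
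\end{lemma}

\begin{proof}
A solution of \eqref{EL} satisfies $D_ud=\omega\times d$ and \eqref{omega}, hence \eqref{sys}. Conversely, \eqref{sys} gives $D_u|d|^2=0$ and $(\eps D_u+\gamma)(\omega\cdot d)=0$. Since $\nabla u\in L^2_tL^\infty$, it follows that $|d|=1$ and $\omega\cdot d=0$. Thus $\omega=d\times D_ud$, and the second equation of \eqref{sys} says that $\eps D_u^2d-h-\lambda_1N-\lambda_2Ad$ is parallel to $d$.
\end{proof}

Given unit vectors $d$ and $\xi$, choose an orthonormal frame $(\xi,\bt_1,\bt_2)$ with $d=\co\,\xi+\sn\,\bt_1$, so that $\co^2+\sn^2=1$. Then $\bn_1=\co\,\bt_1-\sn\,\xi$ and $\bn_2=\bt_2$ form an orthonormal basis of $d^\perp$.

\begin{lemma}\label{L-symbol}
Let $v=\sum v_j\bt_j$, $v'=\sum v'_j\bt_j$ and $\varphi=\zeta\times d=\sum\varphi_j\bn_j$, with $j=1,2$. Then
\begin{equation}\label{symbols}
\begin{aligned}
\tV(d)(v\otimes\xi):(v'\otimes\xi)&=\textstyle\sum\eta_jv_jv_j',&\quad \tM(d)\zeta:(v\otimes\xi)&=\textstyle\sum a_jv_j\varphi_j,\\
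\tK(d)(\varphi\otimes\xi):(\varphi\otimes\xi)&=\textstyle\sum S_j\varphi_j^2,& \zeta\cdot\tL(d)(v\otimes\xi)&=\textstyle\sum b_jv_j\varphi_j,
\end{aligned}
\end{equation}
where $S_j=K_j\sn^2+K_3\co^2$ and
\begin{align*}
\eta_1&=\eta_c\co^2+\eta_b\sn^2+\mu_1\co^2\sn^2,& a_1&=\mu_2\co^2-\mu_3\sn^2,& b_1&=-\tfrac12\big(\gamma+\lambda_2(\co^2-\sn^2)\big),\\
\eta_2&=\eta_c\co^2+\tfrac12\mu_4\sn^2,& a_2&=\mu_2\co,& b_2&=-\tfrac12(\gamma+\lambda_2)\co .
\end{align*}
Conditions \eqref{H1}--\eqref{H2} hold if and only if
\begin{equation}\label{H}
\eta_j>0\quad\text{and}\quad\gamma\eta_j>a_jb_j\qquad\text{for $j=1,2$ and all $(\co,\sn)$.}
\end{equation}
Under Parodi's relation, \eqref{H1} implies \eqref{H2}.
\end{lemma}

\begin{proof}
For the matrix $v\otimes\xi$ we have $2Ad=\co v+\sn v_1\xi$ and $2Bd=\co v-\sn v_1\xi$. Furthermore,
\[
\varphi\cdot v=\co\varphi_1v_1+\varphi_2v_2,\quad \varphi\cdot\xi=-\sn\varphi_1,\quad d\cdot(\xi\times\varphi)=\pm\sn\varphi_2,\quad d\times(\xi\times\varphi)=-\co\varphi .
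\]
Substitution gives \eqref{symbols}. With $x=\co^2-\sn^2$ and $\nu=\mu_2+\mu_3$,
\[
4\eta_1=2\mu_4+\mu_5+\mu_6+\gamma+(\lambda_2-\nu)x+\mu_1(1-x^2),\qquad 4a_1b_1=(\gamma-\nu x)(\gamma+\lambda_2x).
\]
Using also $\nu_1=2(\mu_4+\mu_5+\mu_2\lambda_2/\gamma)$, we obtain
\begin{equation}\label{relaxed}
\eta_1-\frac{a_1b_1}\gamma=\frac{\nu_1x^2+\nu_2(1-x^2)}4,\qquad \eta_2-\frac{a_2b_2}\gamma=\frac{\nu_1}4\co^2+\frac{\mu_4}2\sn^2 .
\end{equation}
So the second half of \eqref{H} is equivalent to \eqref{H1}. Since $\eta_1=\eta_c\co^4+\eta_b\sn^4+(\mu_1+\eta_b+\eta_c)\co^2\sn^2$, the first half is equivalent to \eqref{H2} together with $\mu_4>0$. Parodi's relation gives $a_j=b_j$, and then the second half implies the first.
\end{proof}

From now until the end of Section \ref{S5} we assume \eqref{H}. For an operator $\cT$, put
\[
Q_d(\cT;v,\zeta)=\la\tV(d)\nabla v+\tM(d)\zeta,\nabla\PP\cT v\ra+\la\gamma\zeta+\tL(d)\nabla v,\zeta\ra .
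\]

\begin{lemma}\label{L-coercive}
There are $\delta_0,c,C>0$, finitely many $\chi_i\in C_c^\infty(\R^3)$, and bounded symmetric Fourier multipliers $\Theta_i$ with the following property. Let $d\in W^{1,\infty}(\T^3)$ take values in $\cO=\{y\in\R^3:\big||y|-1\big|\le\delta_0\}$, and let $\cT_d=\sum_i\chi_i(d)\Theta_i\chi_i(d)$. Then $c\le\cT_d\le C$ on $L^2$, and
\begin{equation}\label{coercive}
Q_d(\cT_d;v,\zeta)\ge c\big(\|\nabla v\|^2+\|\zeta\|^2\big)-C\|\nabla d\|_{L^\infty}^2\|v\|^2
\end{equation}
for all divergence-free $v\in H^1$ and all $\zeta\in L^2$. When $\zeta=0$, the same inequality holds with the identity in place of $\cT_d$.
\end{lemma}

\begin{proof}
\emph{Step 1. A constant director $d_*\in\mathbb S^2$.} The form \eqref{form} is positive definite if and only if $(\theta a+b)^2/(4\theta)<\gamma\eta$. The infimum of the left side over $\theta>0$ is $\max\{ab,0\}$. By \eqref{H} and compactness of the circle, we can therefore choose $\theta_j=\theta_j(\co,\sn)$ from a finite set of positive numbers so that the forms \eqref{form} with coefficients $(\theta_j,\eta_j,a_j,b_j)$ are uniformly positive definite.

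From each pair $\pm k$ of nonzero frequencies choose one, take $\xi=k/|k|$, and set
\[
\Theta(\pm k)=\xi\otimes\xi+\theta_1\bt_1\otimes\bt_1+\theta_2\bt_2\otimes\bt_2,\qquad\Theta(0)=I .
\]
Then $\Theta$ commutes with $\PP$, and $\dv\Theta z=\dv z$ for every vector field $z$. Apply \eqref{symbols} to the real and imaginary parts of $(i|k|\hat v(k),\hat\zeta(k))$. Plancherel's theorem gives $c_0>0$, independent of $d_*$, such that
\begin{equation}\label{frozen}
c_0\le\Theta\le c_0^{-1},\qquad Q_{d_*}(\Theta;v,\zeta)\ge c_0\big(\|\nabla v\|^2+\|\zeta\|^2\big).
\end{equation}
Since $\eta_j>0$, we may assume that this also holds for $\Theta=I$ and $\zeta=0$.

\emph{Step 2. Localization.} Choose points $d_i\in\mathbb S^2$ and functions $\chi_i$ supported in $B(d_i,3\delta_0)$, with $\sum\chi_i^2=1$ on $\cO$. Let $\Theta_i$ correspond to $d_i$. The bounds on $\cT_d$ follow from \eqref{frozen}. Write $\chi_i$ for $\chi_i(d)$, and put
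\[
v_i=\PP(\chi_iv),\qquad z_i=\Theta_i(\chi_iv),\qquad\zeta_i=\chi_i\zeta,\qquad \varrho=\|\nabla d\|_{L^\infty}\|v\| .
\]
The divergences of $\chi_iv$, $z_i$ and $\chi_iz_i$ are $O(\varrho)$ in $L^2$. Since $\|\nabla(I-\PP)z\|=\|\dv z\|$, we have in $L^2$
\[
\chi_i\nabla v=\nabla v_i+O(\varrho),\qquad \nabla\PP(\chi_iz_i)=\chi_i\nabla\Theta_iv_i+O(\varrho).
\]
Up to an error $C\varrho(\|\nabla v\|+\|\zeta\|)$, the left side of \eqref{coercive} is therefore
\[
\sum_i\la\tV(d)\chi_i\nabla v+\tM(d)\zeta_i,\nabla\Theta_iv_i\ra+\sum_i\la\gamma\zeta_i+\tL(d)\chi_i\nabla v,\zeta_i\ra .
\]
In the $i$th terms replace first $d$ by $d_i$, and then $\chi_i\nabla v$ by $\nabla v_i$. By \eqref{frozen},
\[
Q_d(\cT_d;v,\zeta)\ge(c_0-C_*\delta_0)\sum_i\big(\|\nabla v_i\|^2+\|\zeta_i\|^2\big)-C\varrho\big(\|\nabla v\|+\|\zeta\|+\varrho\big),
\]
where $C_*$ does not depend on $\delta_0\le\frac12$. Fix $\delta_0$ with $C_*\delta_0\le c_0/2$. We have $\sum\|\zeta_i\|^2=\|\zeta\|^2$ and $\sum\|\nabla v_i\|^2\ge\frac12\|\nabla v\|^2-C\varrho^2$, so Young's inequality gives \eqref{coercive}. The same argument with $\Theta_i=I$ and $\zeta=0$ proves the last assertion.
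\end{proof}

\section{A priori uniform energy estimates for the linear system}\label{S3}

Let $\la k\ra=(1+|k|^2)^{1/2}$. For a positive weight $m$ on the frequency lattice, let $H^m$ have the norm $\|f\|_m^2=\sum m(k)^2|\hat f(k)|^2$, and put $m_j(k)=\la k\ra^jm(k)$. A real number $r$ in place of $m$ stands for the weight $\la k\ra^r$. We call $w$ \emph{admissible} if
\[
w(k)=\la k\ra^s\rho(\la k\ra),\qquad 1\le\rho(1)\le2,
\]
where $\rho(t)$ is nondecreasing and $\rho(t)/t$ is nonincreasing on $[1,\infty)$. No constant below depends on $\rho$.

For $U=(v,\zeta,\psi)$ and a time interval $I$, define
\begin{gather*}
\|U\|_{X^m}=\|v\|_m+\sqrt\eps\,\|\zeta\|_m+\|\psi\|_{m_1},\qquad \|U\|_{Y^m}=\|\nabla v\|_m+\|\zeta\|_m,\\
\|U\|_{\cZ^m(I)}=\|U\|_{L^\infty(I;X^m)}+\|U\|_{L^2(I;Y^m)} .
\end{gather*}
For a source $F=(f,g,q)$, let $\|F\|_{\cS^m(I)}$ be the infimum of
\[
\|(f_1,g_1,q)\|_{L^1(I;H^m\times H^m\times H^{m_1})}+\|(f_2,g_2)\|_{(L^1\cap L^2)(I;H^{m_{-1}}\times H^m)}
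\]
over all decompositions $f=f_1+f_2$, $g=\sqrt\eps\,g_1+g_2$.

\begin{proposition}\label{P-linear}
Let $0\le\eps\le1$, let $w$ be admissible, and let $I=[t_0,t_1]$. Assume that $\dv u=0$, that $d$ takes values in $\cO$, and that
\[
\sup_I\big(\|u\|_w+\|\nabla d\|_w\big)\le R,\qquad \beta:=\|\nabla u\|_w+\|\nabla d\|_w+\|\partial_td\|_{L^\infty}\in L^2(I).
\]
Let $U=(v,\zeta,\psi)\in L^2(I;H^w\times H^{w_{-1}}\times H^w)$ satisfy $\dv v=0$ and
\[
(\partial_tv,\eps\partial_t\zeta,\partial_t\psi)\in L^2(I;H^{w_{-2}}\times H^{w_{-2}}\times H^{w_{-1}}).
\]
Then, for $m=w$ and for $m=w_{-2}$,
\begin{equation}\label{linear}
\|U\|_{\cZ^m(I)}\le C_0\exp\Big(C_R\int_I\beta\Big)\Big(\|U(t_0)\|_{X^m}+C_R\|\cL_\eps[u,d]U\|_{\cS^m(I)}\Big).
\end{equation}
The constants do not depend on $\eps$ or $I$, and $C_0\ge1$ does not depend on $R$.
\end{proposition}

\begin{proof}
\emph{Step 1. The $L^2$ estimate.} In this step we assume only that $U\in L^2_t(H^2\times H^1\times H^2)$ and $(\partial_tv,\eps\partial_t\zeta,\partial_t\psi)\in L^2_t(L^2\times L^2\times H^1)$. This justifies the computations below. Decompose $\cL_\eps[u,d]U=(f,g,q)$ as above, and put
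\[
F_1=\|f_1\|+\|g_1\|+\|q\|_1,\qquad F_2=\|f_2\|_{-1}+\|g_2\| .
\]
Define
\[
\cE=\la\cT_dv,v\ra+\eps\|\zeta\|^2+\la\tK(d)\nabla\psi,\nabla\psi\ra+|J|^2,\qquad J=\int_{\T^3}(\gamma\psi+\eps\zeta\times d).
\]
By Poincar\'e's inequality, $\cE$ is equivalent to $\|U\|_{X^0}^2$, uniformly in $\eps$ and $R$.

Test the first equation with $\cT_dv$ and the second with $\zeta$. The viscous terms add up to $Q_d(\cT_d;v,\zeta)$. The time derivative of $\cT_d$ has norm at most $C\beta$ on $L^2$, and $\|\cT_dv\|_1\le C_R\|v\|_1$. By the third equation, the elastic term is
\begin{align*}
-\la d\times\dv(\tK\nabla\psi),\zeta\ra&=\la\tK\nabla\psi,\nabla(D_u\psi-q)\ra\\
&=\tfrac12\tfrac{d}{dt}\la\tK\nabla\psi,\nabla\psi\ra-\tfrac12\la(D_u\tK)\nabla\psi,\nabla\psi\ra+\la\tK\nabla\psi,\nabla\psi\nabla u-\nabla q\ra ,
\end{align*}
where $\tK=\tK(d)$. The last two terms are bounded by $C_R\beta\cE+CF_1\cE^{1/2}$. Finally,
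\[
J'=\int_{\T^3}\Big(\gamma q+\big[g-\tL(d)\nabla v+d\times\dv(\tK\nabla\psi)\big]\times d+\eps\zeta\times D_ud\Big).
\]
Integrating by parts in the terms containing $\nabla v$ and $\dv$, we find $|J'|\le C_R\beta\cE^{1/2}+C(F_1+F_2)$. Lemma \ref{L-coercive}, the bound $\|\nabla d\|_{L^\infty}^2\le C_R\beta$ and Young's inequality now give
\begin{equation}\label{diffineq}
\cE'+c\|U\|_{Y^0}^2\le C_R\big(\beta\cE+(F_1+F_2)\cE^{1/2}+F_2^2\big),
\end{equation}
with $c>0$ independent of $R$.

\emph{Step 2. Commutators.} Let $m=w_{-2}$ or $m=(1+\la k\ra/n)^{-2}w$ with $n\ge1$, and let $\Lambda$ be the multiplier with symbol $m$. Step 1 applies to $\Lambda U$. Its source is $\Lambda\cL_\eps[u,d]U$ plus commutators, which we estimate by Lemma \ref{L-calculus}. That lemma also gives $\|P(d)\|_w\le C_R$ and $\|\nabla P(d)\|_w\le C_R\|\nabla d\|_w$ for each polynomial $P$.

The following commutators are counted in $F_1$:
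\begin{align*}
\|[\Lambda,\tV(d)]\nabla v\|_1+\|[\Lambda,\tM(d)]\zeta\|_1+\|[\Lambda,d\times]\zeta\|_1&\le C_R\|\nabla d\|_w\|U\|_{Y^m},\\
\sqrt\eps\,\|[\Lambda,u]\cdot\nabla\zeta\|+\|[\Lambda,u]\cdot\nabla\psi\|_1&\le C\|\nabla u\|_w\|U\|_{X^m}.
\end{align*}
The remaining ones are counted in $F_2$:
\[
\|[\Lambda,\tL(d)]\nabla v\|+\|[\Lambda,d\times]\dv(\tK\nabla\psi)\|+\|d\times\dv([\Lambda,\tK]\nabla\psi)\|\le C_R\|\nabla d\|_w\|U\|_{X^m}.
\]
Since $\|\nabla d\|_w^2\le R\beta$, their total contribution to the right side of \eqref{diffineq} is at most $\frac c2\|U\|_{Y^m}^2+C_R\beta\|U\|_{X^m}^2$. Thus \eqref{diffineq} holds for $\Lambda U$ with $c/2$ in place of $c$, and with $F_1,F_2$ computed from $\Lambda\cL_\eps[u,d]U$ alone.

\emph{Step 3. Closing the estimate.} By Gronwall's lemma,
\[
\sup_I\cE+\frac c2\int_I\|U\|_{Y^m}^2\le2e^{C_R\int_I\beta}\Big(\cE(t_0)+C_R\sup_I\cE^{1/2}\int_I(F_1+F_2)+C_R\int_IF_2^2\Big).
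\]
Young's inequality yields \eqref{linear} for the weights of Step 2, uniformly in $n$. The case $m=w$ follows by monotone convergence as $n\to\infty$.
\end{proof}

The next lemma measures the effect of changing the coefficients.

\begin{lemma}\label{L-diff}
Let $\dv u_i=0$ and let $d_i$ take values in $\cO$, for $i=1,2$. Put $v=u_1-u_2$ and $\psi=d_1-d_2$. Let $\tilde U=(\tilde u,\tilde\omega,\tilde d)$, and suppose that on $I$
\[
\mathfrak b:=\sum_{i=1,2}\big(\|u_i\|_s+\|\nabla d_i\|_s\big)+\|\tilde u\|_s+\sqrt\eps\,\|\tilde\omega\|_s+\|\nabla\tilde d\|_s\le R .
\]
Then $\mathcal R=\cN(u_1,d_1)-\cN(u_2,d_2)-(\cL_\eps[u_1,d_1]-\cL_\eps[u_2,d_2])\tilde U$ satisfies
\[
\|\mathcal R\|_{\cS^{s-2}(I)}\le C_R\,\mathcal B(I)\,\|(v,0,\psi)\|_{\cZ^{s-2}(I)},\qquad \mathcal B(I)=\|\mathfrak b\|_{(L^1\cap L^2)(I)}+\|\tilde U\|_{L^1(I;Y^s)} .
\]
\end{lemma}

\begin{proof}
Write $\{G\}=G(u_1,d_1)-G(u_2,d_2)$. We use $H^s\cdot H^r\subset H^r$ for $s-3\le r\le s$, and $H^{s-1}\cdot H^{s-1}\subset H^{s-2}$, both from Lemma \ref{L-calculus}. In particular, $\|\{P(d)\}\|_{s-1}\le C_R\|\psi\|_{s-1}$ for polynomials $P$. The terms placed in $(f_1,g_1,q)$ satisfy
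\begin{align*}
\|\dv(\{\tV\}\nabla\tilde u+\{\tM\}\tilde\omega)\|_{s-2}+\|\tilde\omega\times\psi\|_{s-1}&\le C_R\|\tilde U\|_{Y^s}\|\psi\|_{s-1},\\
\sqrt\eps\,\|v\cdot\nabla\tilde\omega\|_{s-2}+\|v\cdot\nabla\tilde d\|_{s-1}&\le C\mathfrak b\big(\|v\|_{s-2}+\|\nabla v\|_{s-2}\big).
\end{align*}
The other terms are placed in $(f_2,g_2)$. Since $\Sigma$ and $W_d$ are quadratic in $\nabla d$, each of
\[
\{\Sigma-u\otimes u\},\qquad\{d\times W_d\},\qquad\{\tL\}\nabla\tilde u,\qquad \psi\times\dv(\tK(d_1)\nabla\tilde d),\qquad d_2\times\dv(\{\tK\}\nabla\tilde d)
\]
is bounded in $H^{s-2}$ by $C_R\mathfrak b(\|v\|_{s-2}+\|\psi\|_{s-1})$. H\"older's inequality in time completes the proof.
\end{proof}

\section{Well-posedness and convergence: proof of Theorem \ref{T1}}\label{S4}

We first construct solutions on a time interval independent of $\eps$.

\begin{proposition}\label{P-local}
For each $M\ge1$ there is $\tau(M)\in(0,1]$ with the following property. Let $0\le\eps\le1$, let $w$ be admissible, and let the data $U^{in}$ in \eqref{data} satisfy $\|U^{in}\|_{X^w}\le M$. Then \eqref{sys} has a solution $U=(u,\omega,d)$ on $[0,\tau]$, and $\|U\|_{\cZ^w(0,\tau)}\le4C_0M$. Solutions are unique on any time interval.
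\end{proposition}

\begin{proof}
\emph{Step 1. The linear problem.} Fix $\eps>0$, and consider $\cL_\eps[u,d](v,\zeta,\psi)=F$ with smooth coefficients, data and source. Here $d$ takes values in $\cO$, while $u$, $v(0)$ and $f$ are divergence-free.

For given $v$, adjoin to the last two equations the gradient of the third, and treat $\nabla\psi$ as a new unknown. This is a linear symmetric hyperbolic system for $(\zeta,\psi,\nabla\psi)$, with symmetrizer $\operatorname{diag}(\eps,1,\tK(d))$. For given $\zeta$, the first equation is a parabolic system on divergence-free fields. It satisfies G{\aa}rding's inequality by the last assertion of Lemma \ref{L-coercive}, so Galerkin's method solves it.

By the usual energy estimates for these two problems, the affine map $v\mapsto\zeta\mapsto v$ has Lipschitz constant at most $C_{\eps,l}\,t$ on $L^2(0,t;H^{l+1})$, for each integer $l\ge0$. Contraction on successive short intervals gives a smooth solution on the whole interval. The new unknown remains equal to the gradient of $\psi$, because both solve the same transport equation.

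\emph{Step 2. Iteration for $\eps>0$.} We follow the classical scheme of \cite{Ma}. Let $U_n^{in}$ be the truncation of $U^{in}$ to $|k|\le2^n$. Take $n_0$ so large that $\|d_n^{in}-d^{in}\|_{L^\infty}\le\delta_0/2$ for $n\ge n_0$. Starting from $U_{n_0}=(0,0,d^{in}_{n_0})$, solve
\[
\cL_\eps[u_n,d_n]U_{n+1}=\cN(u_n,d_n),\qquad U_{n+1}(0)=U^{in}_{n+1}.
\]
Let $R=4C_0M$ and $R'=C(R+R^2)$ with $C$ large. We claim that, for $\tau=\tau(M)$ small,
\begin{equation}\label{induct}
\|U_n\|_{\cZ^w(0,\tau)}\le R,\qquad\|\partial_td_n\|_{L^2(0,\tau;L^\infty)}\le R',\qquad d_n(t,x)\in\cO .
\end{equation}
If this holds for $n$, then $\int_0^\tau\beta+\|\cN(u_n,d_n)\|_{\cS^w}\le C_R\sqrt\tau$. So \eqref{linear} gives the first bound for $n+1$. The second follows from $\partial_td_{n+1}=\omega_{n+1}\times d_n-u_n\cdot\nabla d_{n+1}$, and the third follows once $R'\sqrt\tau\le\delta_0/2$.

Next, $\cL_\eps[u_n,d_n](U_{n+1}-U_n)$ has the form $\mathcal R$ of Lemma \ref{L-diff}, with $\tilde U=U_n$. Hence, for $n>n_0$,
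\[
\|U_{n+1}-U_n\|_{\cZ^{s-2}}\le C_R4^{-n}+C_R\sqrt\tau\,\|U_n-U_{n-1}\|_{\cZ^{s-2}} .
\]
For small $\tau$ the sequence converges in $\cZ^{s-2}$, and by \eqref{induct} in $\cZ^r$ for every $r<s$. The limit solves \eqref{sys}, obeys the stated bound, and satisfies the constraints by Lemma \ref{L-constraint}.

\emph{Step 3. The case $\eps=0$.} Take the solutions of Step 2 with $\omega^{in}_\eps=0$. Then $\partial_t(u^\eps,d^\eps)$ is bounded in $L^2_t(H^{s-1}\times H^s)$. By the Arzel\`a--Ascoli theorem, along a sequence $\eps\to0$ the pair $(u^\eps,d^\eps)$ converges in $C_t(H^r\times H^{r+1})$ for $3/2<r<s$. We may also assume that $(\nabla u^\eps,\omega^\eps)$ converges weakly in $L^2_tH^s$. These two quantities enter \eqref{sys} linearly, and $\eps D_{u^\eps}\omega^\eps\to0$ in distributions. So the limit solves the parabolic system, with the same bound.

\emph{Step 4. Uniqueness and continuity.} Consider two solutions of \eqref{sys} with the same data and finite $\cZ^s$ norms. By \eqref{linear} and Lemma \ref{L-diff}, their difference $V$ satisfies $\|V\|_{\cZ^{s-2}(0,t)}\le C\sqrt t\,\|V\|_{\cZ^{s-2}(0,t)}$. It therefore vanishes on successive short intervals.

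By Lemma \ref{L-weight}, there is an admissible $w'$ with unbounded $\rho$ and $\|U^{in}\|_{X^{w'}}\le2M$. Decrease $\tau(M)$ to the existence time found above for $2M$. The solution is then bounded in $X^{w'}$ and continuous in $X^{s-2}$. By \eqref{interp}, it is continuous in $X^s$.
\end{proof}

Thus each solution has a maximal interval of existence, and it can be continued as long as $\sE_\eps$ stays bounded. We now compare the two systems.

\begin{proposition}\label{P-error}
Let $U^\eps$, with $0<\eps\le1$, and $U^0$ be solutions on $[0,T)$, where $T\le\infty$. Suppose that both satisfy
\begin{equation}\label{Rbound}
\sup_{[0,T)}\sE^{1/2}+\|\sE^{1/2}+\sD^{1/2}\|_{(L^1\cap L^2)(0,T)}\le R .
\end{equation}
Then the left side of \eqref{rate} is at most $C_Rr_\eps$, where $C_R$ does not depend on $T$ and
\[
r_\eps=\|u^\eps(0)-u^0(0)\|_{s-2}+\|d^\eps(0)-d^0(0)\|_{s-1}+\eps\big(1+\|\omega^\eps(0)\|_{s-1}\big).
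\]
\end{proposition}

\begin{proof}
On bounded subsets of $H^s\times H^{s+1}$, the product rules give $\|\Phi\|_{s-1}\le C_R$ and
\begin{equation}\label{Phi}
\|\Phi(u_1,d_1)-\Phi(u_2,d_2)\|_{r-1}\le C_R\big(\|u_1-u_2\|_r+\|d_1-d_2\|_{r+1}\big),\qquad r\in\{s-2,s-1\}.
\end{equation}
In particular, $\|\omega^0\|_{s-1}\le C_R$. From \eqref{sys},
\[
\|\partial_tu^0\|_{s-1}+\|\partial_td^0\|_s\le C_R(\sE_0^{1/2}+\sD_0^{1/2}),\qquad \|\partial_tu^0\|_{s-2}+\|\partial_td^0\|_{s-1}\le C_R .
\]
Applying \eqref{Phi} to time increments of $\gamma\omega^0=\Phi(u^0,d^0)$, we get
\begin{equation}\label{dtomega}
\|\partial_t\omega^0\|_{(L^1\cap L^2)(0,T;H^{s-2})}+\|\partial_t\omega^0\|_{L^\infty(0,T;H^{s-3})}\le C_R .
\end{equation}

Let $U^a=(u^0,\omega^0+\omega_I^\eps,d^0)$. Since $(\eps\partial_t+\gamma)\omega_I^\eps=0$, we have $\cL_\eps[u^0,d^0]U^a=\cN(u^0,d^0)+F^a$, where
\[
F^a=\big(-\PP\dv(\tM(d^0)\omega_I^\eps),\ \ \eps D_{u^0}\omega^0+\eps u^0\cdot\nabla\omega_I^\eps,\ \ -\omega_I^\eps\times d^0\big).
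\]
Now $\|\omega_I^\eps\|_{L^1_tH^{s-1}}+\sqrt\eps\,\|\omega_I^\eps\|_{L^2_tH^{s-1}}\le C_Rr_\eps$. Counting the components of $F^a$ as $f_1$, $g_2$ and $q$, and using \eqref{dtomega}, we obtain $\|F^a\|_{\cS^{s-2}(0,T)}\le C_Rr_\eps$.

The difference $V=U^\eps-U^a$ solves $\cL_\eps[u^0,d^0]V=\mathcal R-F^a$. Here $\mathcal R$ is the expression of Lemma \ref{L-diff} for the pairs $(u^\eps,d^\eps)$, $(u^0,d^0)$ and for $\tilde U=U^\eps$. By \eqref{Rbound}, $\int_0^T\beta\le C_R$. So on each compact interval $I=[t_0,t_1]\subset[0,T)$,
\[
\|V\|_{\cZ^{s-2}(I)}\le C_R\big(\|V(t_0)\|_{X^{s-2}}+r_\eps+\mathcal B(I)\|V\|_{\cZ^{s-2}(I)}\big).
\]
By \eqref{Rbound} again, $[0,T)$ splits into intervals on which $C_R\mathcal B(I)\le\frac12$, and their number depends only on $R$. The middle component of $V$ is $\zeta^\eps$, which vanishes at $t=0$. We conclude that $\|V\|_{\cZ^{s-2}(0,T)}\le C_Rr_\eps$.

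It remains to bound $\zeta^\eps$ in $L^\infty_tH^{s-3}$. By \eqref{omega},
\[
\eps\partial_t\zeta^\eps+\gamma\zeta^\eps=\Phi(u^\eps,d^\eps)-\Phi(u^0,d^0)-\eps\partial_t\omega^0-\eps u^\eps\cdot\nabla(\zeta^\eps+\omega^0+\omega_I^\eps).
\]
By \eqref{Phi}, \eqref{dtomega} and the bound on $V$, the right side is at most $C_Rr_\eps$ in $L^\infty_tH^{s-3}$. Duhamel's formula gives the same bound for $\zeta^\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Proposition \ref{P-local} gives the maximal parabolic solution and uniqueness. Fix $T<T^*$ and let
\[
M=1+\sup_{[0,T]}\big(\|u^0\|_s+\|d^0\|_{s+1}\big)+\lim_{\eps\to0}\sqrt\eps\,\|\omega^{in}_\eps\|_s .
\]
Divide $[0,T]$ into finitely many intervals $[t_j,t_{j+1}]$ of length at most $\tau(2M)$. Let $\eps\to0$ along an arbitrary sequence. We prove by induction on $j$ that, for all but finitely many terms, $U^\eps$ exists up to $t_j$, and that
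\begin{equation}\label{restart}
\begin{aligned}
&(u^\eps,d^\eps)(t_j)\to(u^0,d^0)(t_j)\ \text{ in }H^s\times H^{s+1},\\
&\sqrt\eps\,\omega^\eps(t_j)\ \text{ converges in $H^s$, with limit zero if $j>0$.}
\end{aligned}
\end{equation}
For $j=0$ this is the hypothesis.

Assume \eqref{restart}. A convergent sequence together with its limit is compact. So Lemma \ref{L-weight} provides one admissible $w$, with unbounded $\rho$, such that $U^0(t_j)$ and all but finitely many $U^\eps(t_j)$ have $X^w$ norm at most $2M$. By Proposition \ref{P-local}, these solutions exist on $I=[t_j,t_{j+1}]$, with $\cZ^w(I)$ norms at most $8C_0M$.

Apply Proposition \ref{P-error} on $I$, with the layer starting at $t_j$. By \eqref{restart}, $r_\eps\to0$. Hence $(u^\eps-u^0,0,d^\eps-d^0)\to0$ in $\cZ^{s-2}(I)$, and
\[
\sqrt\eps\,\omega^\eps(t_{j+1})=\sqrt\eps\,(\zeta^\eps+\omega^0+\omega_I^\eps)(t_{j+1})\to0\quad\text{in }H^{s-2}.
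\]
By the $\cZ^w$ bound and \eqref{interp}, both limits hold with $s$ in place of $s-2$. This proves \eqref{conv} on $I$, and \eqref{restart} for $j+1$.

The resulting bound in $\cZ^s(0,T)$ depends only on $M$ and $T$. Since the sequence was arbitrary, existence and this bound hold for all small $\eps$, and \eqref{conv} follows. Proposition \ref{P-error}, applied on all of $[0,T]$, gives \eqref{rate}.
\end{proof}

\section{Global uniform estimates: proof of Theorem \ref{T2}}\label{S5}

Let $0\le\eps\le1$. We omit the index $\eps$ and denote the mean of $d$ by $\bar d(t)$. Since $u$ has mean zero, $\|u\|_s\le C\|\nabla u\|_s$.

\emph{Step 1. Bounds on long intervals.} Let $T_1\ge2$ and $I=[t_0,t_0+T_1]$, and put
\[
Z(t)=\|(u,\omega,d-\bar d(t_0))\|_{\cZ^s(t_0,t)} .
\]
Subtracting a constant from the third component does not change the left side of \eqref{sys}. As long as $t\in I$ and $Z(t)\le1$, we have $\int_{t_0}^t\beta\le CT_1Z$ and $\|\cN\|_{\cS^s(t_0,t)}\le CT_1Z^2$. Proposition \ref{P-linear} and Poincar\'e's inequality give
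\[
Z\le Ce^{CT_1Z}\big(\sE(t_0)^{1/2}+T_1Z^2\big).
\]
Suppose that $\sE(t_0)\le\delta(T_1)$ is small enough. By continuity of $Z$ and Proposition \ref{P-local}, the solution exists on $I$ and
\begin{equation}\label{long}
\sup_I\sE+\int_I\sD\le C_1\sE(t_0),
\end{equation}
where $C_1$ does not depend on $T_1$.

\emph{Step 2. Dissipation of $\nabla d$.} We use the usual cross term for damped waves, as is also done in \cite{JL}. Let
\[
\psi=d-\bar d,\qquad z=\bar d\times\psi,\qquad H=\dv(\tK(\bar d)\nabla d).
\]
For $\sE\le1$,
\[
\|z\|_{s+1}\le C\|\nabla d\|_s,\qquad\|\partial_tz\|_s\le C\sD^{1/2},\qquad\|d\times h-\bar d\times H\|_{s-1}\le C\|\nabla d\|_s^2 .
\]
The constraint $|d|=1$ gives $|\bar d|\ge1-C\|\nabla d\|_s$ and $\partial_i(\bar d\cdot\psi)=-\psi\cdot\partial_id$. Since $\bar d\cdot\psi$ has mean zero, $\|\bar d\cdot\psi\|_{s+1}\le C\|\nabla d\|_s^2$. Let $\la\cdot,\cdot\ra_s$ be the $H^s$ inner product, extended to $H^{s-1}\times H^{s+1}$. For small $\sE$ we obtain
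\[
\la d\times h,z\ra_s=|\bar d|^2\la H,\psi\ra_s-\la\bar d\cdot H,\bar d\cdot\psi\ra_s+O(\|\nabla d\|_s^3)\le-\tfrac12K_0\|\nabla d\|_s^2 .
\]
Consequently,
\begin{align*}
\tfrac d{dt}\,\eps\la\omega,z\ra_s&=\eps\la\omega,\partial_tz\ra_s-\la\eps u\cdot\nabla\omega+\gamma\omega+\tL(d)\nabla u,z\ra_s+\la d\times h,z\ra_s\\
&\le C\sD-\tfrac14K_0\|\nabla d\|_s^2 .
\end{align*}
We have $|\eps\la\omega,z\ra_s|\le C\sE$ and $\sE\le C\sD+\|\nabla d\|_s^2$. Integrating and using \eqref{long}, we find $\int_I\sE\le C_2\sE(t_0)$, with $C_2$ independent of $T_1$.

\emph{Step 3. Decay.} Fix $T_1=\max\{2,4C_2\}$ and the corresponding $\delta$. By Step 2, there is $t_1\in[t_0+T_1/2,t_0+T_1]$ with $\sE(t_1)\le\frac12\sE(t_0)$. Repeating the argument from $t_1$, and using \eqref{long} at each stage, gives global existence and \eqref{decay}. This proves (i).

\emph{Step 4. Large data.} In (ii) we may assume $t_*>0$, by continuity. Taking $T=t_*$ in the proof of Theorem \ref{T1}, we see from \eqref{restart} that $\sE_\eps(t_*)\to\sE_0(t_*)<\delta$. So (i) applies from time $t_*$, to $U^0$ and to $U^\eps$ for small $\eps$. Therefore \eqref{Rbound} holds on $[0,\infty)$ uniformly in $\eps$, and Proposition \ref{P-error} gives \eqref{rate} there. In particular, $d^\eps-d^0\to0$ in $L^\infty(0,\infty;L^2)$. The rest of \eqref{conv} follows from convergence on bounded intervals and the uniform exponential decay. \qed

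\section{Sharpness: proof of Theorem \ref{T3} and two examples}\label{S6}

\subsection{Proof of Theorem \ref{T3}}
Fix the direction $\xi$ of a nonzero lattice frequency and a constant $d_*\in\mathbb S^2$. Varying $d_*$ produces every angle between the two. Fix $j\in\{1,2\}$, and write $\eta,a,b,S$ for $\eta_j,a_j,b_j,S_j$. For a frequency $k=|k|\xi$, put $\kappa=\eps|k|^2$ and consider
\begin{equation}\label{mode}
v=\hat v\,\bt_j\,e^{ik\cdot x+z|k|^2t},\qquad\psi=|k|^{-1}\hat\psi\,\bn_j\,e^{ik\cdot x+z|k|^2t},\qquad\zeta=d_*\times\partial_t\psi .
\end{equation}
By \eqref{symbols}, the equation $\cL_\eps[0,d_*](v,\zeta,\psi)=0$ reduces to
\[
(z+\eta)\hat v=iaz\hat\psi,\qquad(\kappa z^2+\gamma z+S)\hat\psi=-ib\hat v .
\]
There is a nonzero solution exactly when
\begin{equation}\label{cubic}
P_\kappa(z):=(z+\eta)(\kappa z^2+\gamma z+S)-abz=0 .
\end{equation}

We first show that these modes inherit \eqref{unif}. Let $(v_0,\zeta_0,\psi_0)$ be the real or imaginary part of \eqref{mode} at $t=0$. For fixed $\eps$ and small $\alpha>0$, take the data
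\[
u^{in}=\alpha v_0,\qquad d^{in}=\frac{d_*+\alpha\psi_0}{|d_*+\alpha\psi_0|},\qquad\omega^{in}=\alpha\big(\zeta_0-(\zeta_0\cdot d^{in})d^{in}\big).
\]
By \eqref{unif} and $D_ud=\omega\times d$, the functions $V_\alpha=\alpha^{-1}(u,\omega,d-d_*)$ are bounded in $\cZ^s(0,1)$. Moreover, $\cL_\eps[0,d_*]V_\alpha=O(\alpha)$ in $L^2_tH^{s-1}$. Any weak limit as $\alpha\to0$ solves the linear system with data $(v_0,\zeta_0,\psi_0)$. That system is an ordinary differential equation for each Fourier coefficient, so the limit is the chosen part of \eqref{mode}. Weak lower semicontinuity, after adding the two parts, gives
\[
\big(|\hat v|^2+|z\hat\psi|^2\big)\int_0^{|k|^2}e^{2t\re z}\,dt\le C\big(|\hat v|^2+\kappa|z\hat\psi|^2+|\hat\psi|^2\big).
\]
The first factor is positive, because $z=\hat v=0$ would force $\hat\psi=0$. Now fix $\kappa>0$, and let $|k|\to\infty$ with $\eps=\kappa|k|^{-2}$. It follows that every root of $P_\kappa$ has negative real part, and that
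\begin{equation}\label{modebound}
|z\hat\psi|^2\le2C|\re z|\big(|\hat v|^2+\kappa|z\hat\psi|^2+|\hat\psi|^2\big).
\end{equation}

Since $P_\kappa$ has no root in $[0,\infty)$, we have $P_\kappa(0)=S\eta>0$. Thus $\eta>0$. Put $z=y/\sqrt\kappa$. Near $y=i\sqrt S$ and for large $\kappa$, equation \eqref{cubic} becomes
\[
y^2+S+\frac{y}{\sqrt\kappa}\Big(\gamma-\frac{ab}{\eta+y/\sqrt\kappa}\Big)=0 .
\]
The implicit function theorem gives a root
\begin{equation}\label{root}
z=i\sqrt{S/\kappa}-\frac1{2\kappa}\Big(\gamma-\frac{ab}\eta\Big)+O(\kappa^{-3/2}),\qquad\kappa\to\infty .
\end{equation}
For this root take $\hat\psi=1$, so that $\hat v\to0$. Multiply \eqref{modebound} by $\kappa$, use $|\re z|=-\re z$, and let $\kappa\to\infty$. We obtain
\[
S\le C(1+S)(\gamma-ab/\eta).
\]
Hence $\gamma\eta>ab$. This proves \eqref{H}, and Lemma \ref{L-symbol} completes the proof. \qed

\begin{remark}
The obstruction need not be visible in the parabolic system. Take $K_i=1$ and $(\mu_1,\dots,\mu_6)=(-5,-1,1,2,0,0)$. Parodi's relation and \eqref{H2} hold, while $\nu_2=-1$. By \eqref{relaxed}, $\gamma\eta_j-a_jb_j\ge-\frac12$. So $P_0(z)=\gamma z^2+(S+\gamma\eta-ab)z+S\eta$ has positive coefficients, and all parabolic modes with $k\ne0$ decay. But $\gamma\eta_1<a_1b_1$ when $\co=\sn$. By \eqref{root}, along a sequence $\eps\to0$ the linearized hyperbolic system has modes growing like $e^{ct/\eps}$.
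\end{remark}

\subsection{Optimality of the rate}\label{S-twist}
We use Ericksen's twist waves \cite{E68}. Let $k\ne0$ be a frequency, and let $e_1,e_2$ be orthonormal vectors perpendicular to $k$. Take $u=0$ and $d=\cos\phi\,e_1+\sin\phi\,e_2$, where $\phi$ depends only on $t$ and $k\cdot x$. Then $\dv\sigma=0$, $\dv\Sigma$ is a gradient, and \eqref{EL} reduces to
\[
\eps\partial_t^2\phi+\gamma\partial_t\phi=K_2\Delta\phi .
\]
With $\kappa=\eps|k|^2$ and $0<\alpha\le\frac12$, a solution with well-prepared data is $\phi^\eps=\alpha\,y_\kappa(|k|^2t)\cos(k\cdot x)$, where
\[
\kappa y_\kappa''+\gamma y_\kappa'+K_2y_\kappa=0,\qquad y_\kappa(0)=1,\qquad y_\kappa'(0)=-K_2/\gamma .
\]
The slow exponent is $-K_2/\gamma-\kappa K_2^2/\gamma^3+O(\kappa^2)$, and the fast mode has amplitude $O(\kappa^2)$. So there is $\kappa_0>0$ such that $|y_\kappa(1)|\le2$ and $|y_\kappa(1)-y_0(1)|\ge c\kappa$ for $\kappa\le\kappa_0$. Test $\sin\phi^\eps-\sin\phi^0$ against $\cos(k\cdot x)$ and use the mean value theorem. For every real $r$ this gives
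\[
\|(d^\eps-d^0)(|k|^{-2})\|_r\ge c\,\alpha\,\eps|k|^2\la k\ra^r\qquad\text{if }\eps|k|^2\le\kappa_0 .
\]
With $k$ and $\alpha$ fixed, this shows that the order $\eps$ is attained by small analytic well-prepared data.

Next take $\alpha=\alpha_0\la k\ra^{-s-1}$ and $\eps=\kappa_0|k|^{-2}$, with $\alpha_0$ small and $|k|\to\infty$. Then $\sE_\eps(0)^{1/2}+\|\omega^{in}\|_{s-1}\le C\alpha_0$. By Theorem \ref{T2}(i) and Proposition \ref{P-error}, the right side of \eqref{rate} is $O(\eps)$ uniformly over this family. Interpolation bounds the error of $d$ in $H^{s+1-2\theta}$ by $C\eps^\theta$ for $0\le\theta\le1$, and the lower bound above is $c\alpha_0\eps^\theta$. So all these orders are sharp uniformly over such data. In particular, order $\eps$ requires the loss of two derivatives.

\subsection{Failure of uniformity in time}\label{S-helix}
Take $\mathbb L=2\pi\mathbb Z^3$, $K_i=1$ and $(\mu_1,\dots,\mu_6)=(0,-1,1,2,0,0)$, so that \eqref{JLcond} holds. Let $e_r=(\cos x_3,\sin x_3,0)$, and consider
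\[
u=y(t)\,\partial_3e_r,\qquad d=\cos\vartheta(t)\,e_r+\sin\vartheta(t)\,e_3 .
\]
Then $N=(\vartheta'-y/2)\,\partial_\vartheta d$, $\sigma e_3=(\vartheta'-y/2)\,e_r$ and $\dv\Sigma=0$. System \eqref{EL} reduces to
\[
y'+\tfrac32y=\vartheta',\qquad\eps\vartheta''+2\vartheta'=y+\sin\vartheta\cos\vartheta .
\]
Choose the data $y(0)=\vartheta(0)=0$ and $\vartheta'(0)=1$, which do not depend on $\eps$. The parabolic solution is the stationary helix $(u^0,d^0)=(0,e_r)$.

For $\eps>0$, a continuity argument shows that $y\ge0$ and $\vartheta'\ge e^{-2t/\eps}$ as long as $\vartheta\le\pi/4$. If $\vartheta$ never reached $\pi/4$, we would have $\eps\vartheta'+2\vartheta\ge\int_0^t\sin\vartheta\cos\vartheta\to\infty$, which is impossible for bounded $\vartheta$. Therefore
\[
\sup_{t\ge0}\|d^\eps(t)-d^0(t)\|\ge2\sin(\pi/8)\qquad\text{for every }\eps>0 .
\]

\appendix
\section{Calculus inequalities}\label{App}

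Let $w$ be admissible. We say that a weight $m$ is \emph{of type $p$} if $m(k)=w(k)/\pi(\la k\ra)$, where $\pi(t)>0$ is nondecreasing and $\pi(t)/t^p$ is nonincreasing. The weights in Step 2 of Proposition \ref{P-linear} are of type $2$. If $m$ is of type $2$, then $m$ and $m_{-1}$ are of type $3$.

\begin{lemma}\label{L-calculus}
Let $s>3/2$. With constants depending only on $s$ and the lattice,
\begin{align}
\|fg\|_m&\le C\|f\|_w\|g\|_m&&\text{for $m$ of type $3$},\label{A1}\\
\|fg\|_{s-2}&\le C\|f\|_{s-1}\|g\|_{s-1},\label{A2}\\
\|[\Lambda,f]g\|_j&\le C\|\nabla f\|_w\|g\|_{m_{j-1}}&&\text{for $m$ of type $2$ and $j=0,1$},\label{A3}
\end{align}
where $\Lambda$ is the multiplier with symbol $m$.
\end{lemma}

\begin{proof}
Let $\varkappa$ be the smallest of $\la k\ra$, $\la\ell\ra$, $\la k-\ell\ra$. The other two differ by a factor of at most two. We claim that
\[
\frac{m(k)}{w(k-\ell)m(\ell)}+\frac{\la k\ra^{s-2}}{\la k-\ell\ra^{s-1}\la\ell\ra^{s-1}}\le C\varkappa^{-s}.
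\]
For the second quotient this is immediate in each of the three cases. The first is at most $C/w(k-\ell)$ if $\varkappa=\la k-\ell\ra$, and at most $C/w(\ell)$ if $\varkappa=\la\ell\ra$. If $\varkappa=\la k\ra$, it is at most
\[
\frac C{w(k)}\,\frac{w(k)^2}{w(\ell)^2}\,\frac{\pi(\la\ell\ra)}{\pi(\la k\ra)}\le\frac C{w(k)}\Big(\frac{\la k\ra}{\la\ell\ra}\Big)^{2s-3}\le C\la k\ra^{-s}.
\]
This proves the claim. Since $\la k\ra^{-s}$ is square summable, the Cauchy--Schwarz and Young inequalities give
\[
\sum_{k,\ell}\varkappa^{-s}F(k-\ell)G(\ell)H(k)\le C\|F\|_{\ell^2}\|G\|_{\ell^2}\|H\|_{\ell^2}
\]
for nonnegative sequences. By duality, \eqref{A1} and \eqref{A2} follow.

For \eqref{A3}, note that $\log m$ is a Lipschitz function of $\log\la k\ra$, with constant at most $s+3$. Treating separately the cases in which $\la k\ra/\la\ell\ra$ does or does not lie in $[\frac12,2]$, we get
\[
|m(k)-m(\ell)|\le C|k-\ell|\,\frac{m(k)+m(\ell)}{\la k\ra+\la\ell\ra}.
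\]
Hence $\la k\ra^j$ times the modulus of the $k$th Fourier coefficient of $[\Lambda,f]g$ is at most
\[
C\sum_\ell\big(m_{j-1}(k)+m_{j-1}(\ell)\big)\,|\widehat{\nabla f}(k-\ell)|\,|\hat g(\ell)| .
\]
For the first part, apply \eqref{A1} to the functions with Fourier coefficients $|\widehat{\nabla f}|$ and $|\hat g|$. For the second, use Young's inequality and $\sum|\widehat{\nabla f}|\le C\|\nabla f\|_s$.
\end{proof}

\begin{lemma}\label{L-weight}
Let $\mathcal K\subset H^s$ be compact and let $\alpha>0$. There is an admissible $w$, with $\rho(t)\to\infty$, such that $\|f\|_w\le\|f\|_s+\alpha$ for all $f\in\mathcal K$. Moreover, for every $f\in H^w$ and $n\ge1$,
\begin{equation}\label{interp}
\|f\|_s\le n^2\|f\|_{s-2}+\rho(n)^{-1}\|f\|_w .
\end{equation}
\end{lemma}

\begin{proof}
The multipliers $\min\{1,\la k\ra/n\}$ tend to zero strongly on $H^s$ as $n\to\infty$, hence uniformly on $\mathcal K$. Choose $n_j\ge2^j$ so that the multiplier with $n=n_j$ maps $\mathcal K$ into the ball of radius $2^{-j}\alpha$. Then $\rho(t)=1+\sum_{j\ge1}\min\{1,t/n_j\}$ has the required properties. Splitting the frequencies at $\la k\ra=n$ gives \eqref{interp}.
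\end{proof}

\end{document}
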